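# The congruence lattices of slim planar semimodular lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve Grätzer's problem of characterizing the congruence lattices of slim planar semimodular lattices. A finite distributive lattice is such a congruence lattice if and only if its poset of join-irreducible elements has two linear extensions satisfying three elementary conditions. We also prove that recognizing these congruence lattices is NP-complete, even when the whole distributive lattice is the input. Finally, answering a question of Czédli, we prove that they are not finitely axiomatizable among finite lattices.

## 1. Introduction

All lattices and posets are finite. We write $J(L)$ for the poset of nonzero join-irreducible elements of $L$, and $\operatorname{Dn}P$ for the lattice of down-sets of $P$. Thus $D\cong\operatorname{Dn}J(D)$ for distributive $D$.

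An *SPS lattice* is a planar semimodular lattice with no $M_3$ sublattice [14]. Equivalently, it is a semimodular lattice $L$ such that $J(L)$ is a union of two chains [8, Lemmas 2.2 and 2.3]. A lattice $D$ is *representable* if $D\cong\operatorname{Con}L$ for an SPS lattice $L$. A poset $P$ is *representable* if $P\cong J(\operatorname{Con}L)$ for such an $L$.

Every finite distributive lattice is the congruence lattice of a planar semimodular lattice [15]. Grätzer [12, Problem 1] asked which ones are representable by SPS lattices.

### Previous results

Earlier work gave a growing list of necessary conditions.

- Grätzer proved that each element of a representable poset has at most two upper covers [12], and that a representable poset with more than one element has at least two maximal elements [13].
- Czédli found a further obstruction in [1]. In [3] he introduced *lamps* and used them to prove four more properties.
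- Czédli and Grätzer [7] added the three-pendant three-crown property, and Czédli [5] found two infinite families of properties.

The best general result is Czédli's theorem [6] that a representable $n$-element poset is represented by a lattice of length at most $2n^2$ with at most $4n^4$ elements. This makes representability decidable by exhaustive search.

Czédli also proved that representable *posets* are not finitely axiomatizable among finite posets [4]. He left the corresponding question for representable *lattices* open in [4] and [6]. The two questions differ, because a sentence about $\operatorname{Dn}P$ can quantify over the down-sets of $P$.

### New results

A *listing* of a poset is an enumeration of its elements in which $v$ precedes $u$ whenever $v>u$. In other words, it is a linear extension read from the top down.

The *beam* $B(v)$ of $v$ in a listing is the longest block of consecutive entries that starts with $v$ and consists of elements $\le v$. We say that $v$ *lights* $u$ if $u\in B(v)\setminus\{v\}$.

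**Theorem A.** *A finite distributive lattice $D$ is the congruence lattice of an SPS lattice if and only if $P=J(D)$ has two listings $\Lambda_1,\Lambda_2$ with the following properties.*

- **(L1)** *Whenever $u\prec v$, the element $v$ lights $u$ in at least one of the listings.*
- **(L2)** *In each listing, every non-maximal element is lit by a maximal element. Every maximal element has a one-element beam in at least one of the listings.*
- **(L3)** *If, in one of the listings, $u$ and $v$ are lit by the same maximal element and by no other element, then $u$ and $v$ occur in the same order in both listings.*

*If these conditions hold and $|P|=n\ge1$, the SPS lattice can be chosen of length less than $3n$ and with at most $9n^2$ elements.*

The length bound is optimal up to a constant factor: by Section 3, length at least $n$ is always needed.

The next two theorems limit how far this characterization can be simplified.

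**Theorem B.** *It is NP-complete to decide whether a finite distributive lattice, given by its order relation or its operation tables, is representable. Representability of posets is also NP-complete, even for posets of width at most $13$.*

Hence, unless NP = coNP, no family of obstructions whose presence can be certified in polynomial time characterizes representability, even if the family is infinite.

**Theorem C.** *No first-order sentence in the language of lattices holds in exactly those finite lattices that are representable.*

Beams are an order-theoretic counterpart of the illuminated sets of [3]. The construction in Section 5 is modelled on the multiforks of [2]. The proofs do not depend on those papers.

In Sections 3–5, $\{i,j\}=\{1,2\}$. We write $B_i(v)$ for the beam of $v$ in $\Lambda_i$.

## 2. Beams

A pair of listings satisfying (L1) is called a *lighting*. Two distinct elements are *married* if they have a common lower cover.

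**Lemma 2.1.**

(a) *In any listing, $u\in B(v)$ implies $B(u)\subseteq B(v)$. Any two beams are nested or disjoint, and the beams of incomparable elements are disjoint.*

(b) *Suppose a lighting is given, and $v,w$ are distinct upper covers of $u$. Then $v$ and $w$ occur in opposite orders in the two listings. In each listing, the later of them lights $u$.*

*Proof.* (a) If $u\in B(v)$, then $B(u)\cup B(v)$ is a block that starts with $v$ and consists of elements $\le v$. So it equals $B(v)$. If two blocks meet, one contains the first entry of the other. This gives the remaining assertions.

(b) By (a), at most one of $v,w$ lights $u$ in a given listing. By (L1), $v$ does so in one listing and $w$ in the other. In the listing where $v$ lights $u$, the element $w$ precedes $u$ and lies outside $B(v)$, so it precedes $v$. The other listing is symmetric. ∎

By (a), the elements that light $u$ in a given listing form a chain. If this chain is nonempty, its least element is the *parent* of $u$. A beam $B(v)$ consists of $v$ followed by the beams of the children of $v$. If $u\prec v$ and $v$ lights $u$, then $v$ is the parent of $u$.

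## 3. SPS lattices and their congruences in coordinates

Let $T$ be a finite set of *points* with two linear orders $<_1,<_2$. Let $K(T)$ be the lattice of all sets $I_1\cap I_2$, where $I_i$ is an initial segment of $<_i$. The following lemma is known, see [9, 10]. We include its short proof.

**Lemma 3.1.** *Up to isomorphism, the SPS lattices are exactly the duals of the lattices $K(T)$. The lattice $K(T)$ has length $|T|$ and at most $(|T|+1)^2$ elements.*

*Proof.* Taking complements identifies the dual of $K(T)$ with the lattice $L$ of unions of a final segment of $<_1$ and a final segment of $<_2$. Joins in $L$ are unions, so $J(L)$ lies in two chains.

If $A\subsetneq A'$ in $L$, some final segment $S\subseteq A'$ is not contained in $A$. Adding the last point of $S\setminus A$ to $A$ gives a member of $L$. Thus every cover adds exactly one point. It follows that $L$ is semimodular and has length $|T|$. The bound on the size is clear.

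Conversely, let $L$ be an SPS lattice. Choose maximal chains $1=c_0\succ c_1\succ\cdots$ and $1=d_0\succ d_1\succ\cdots$ whose union contains $J(L)$. Let $T$ be the set of non-unit meet-irreducible elements, and put $\psi(x)=\{m\in T:m\ge x\}$. Then $\psi$ is injective, and $\psi(x\vee y)=\psi(x)\cap\psi(y)$.

Each element of $\psi(c_k)\setminus\psi(c_{k-1})$ has the form $c_k\vee d_l$, so these elements form a chain. Suppose $m<m'$ are two of them. By semimodularity, $m\vee c_{k-1}$ is the unique upper cover of $m$. Then $c_{k-1}\le m'$, a contradiction.

So the sets $\psi(c_k)$ are the initial segments of a linear order on $T$, and likewise the sets $\psi(d_l)$. Every element of $L$ has the form $c_k\vee d_l$, so $\psi(L)=K(T)$. ∎

For $t\in T$, put
$$E_i(t)=\{q: t<_i q\text{ and } q<_j t\}.$$
If $E_i(t)$ is nonempty, let $f_i(t)$ be its $<_i$-least point. Call $t$ *inner* if both $f_1(t)$ and $f_2(t)$ exist.

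Let $\Gamma(T)$ be the digraph on $T$ with arcs $t\to f_1(t)$ and $t\to f_2(t)$ for every inner $t$. Let $P(T)$ be the poset of its strongly connected components, where $[t]\le[q]$ if there is a directed path from $t$ to $q$. The points play the role of the neon tubes of [3], and the components that of the lamps.

**Lemma 3.2.** $J(\operatorname{Con}K(T))\cong P(T)$.

*Proof.* We use Day's join dependency relation [11, Lemma 2.36]. For $p$ join-irreducible in a finite lattice $K$, let $p_*$ be its lower cover. For $p,q\in J(K)$, write $p\mathrel\delta q$ if $p\ne q$ and some $x\in K$ satisfies
$$p\le q\vee x\quad\text{and}\quad p\not\le q_*\vee x.$$
The join-irreducible congruences of $K$ are the $\operatorname{con}(p_*,p)$. Moreover, $\operatorname{con}(p_*,p)\subseteq\operatorname{con}(q_*,q)$ if and only if $(p,q)$ lies in the reflexive transitive closure of $\delta$.

Let $\operatorname{cl}S$ be the least member of $K(T)$ containing $S$. A point $t$ lies in $\operatorname{cl}S$ exactly when, for each $i$, some $s\in S$ satisfies $t\le_i s$. The join-irreducible elements of $K(T)$ are the sets $\operatorname{cl}\{q\}$, which we identify with the points $q$. Their lower covers are $q_*=\{s:s<_1q,\ s<_2q\}$. We claim that
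$$t\mathrel\delta q\iff t\text{ is inner and, for some }i,\ \ q\in E_i(t)\text{ and }q_*\cap E_i(t)=\varnothing. \tag{3.1}$$

Suppose $A\in K(T)$ witnesses $t\mathrel\delta q$. Since $t\notin\operatorname{cl}(A\cup q_*)$, there is an $i$ such that all points of $A\cup q_*$ are $<_i t$. In particular, $q_*\cap E_i(t)=\varnothing$. Since $t\in\operatorname{cl}(A\cup\{q\})$, we have $t<_iq$. Since $t\notin q_*$, we then have $q<_jt$. Hence some $r\in A$ satisfies $t\le_jr$, and this $r$ lies in $E_j(t)$. So the right side of (3.1) holds.

Conversely, assume the right side. Choose $r\in E_j(t)$ and put $A=\operatorname{cl}\{r\}$. Then $t\in\operatorname{cl}\{q,r\}$, while all points of $A\cup q_*$ are $<_it$. This proves (3.1).

By (3.1), every arc of $\Gamma(T)$ belongs to $\delta$. Conversely, let $t,q,i$ be as in (3.1), and suppose that $t'=f_i(t)$ differs from $q$. Then $t'<_iq$ and $t'\notin q_*$, so $q\in E_i(t')$. Also $t\in E_j(t')$ and $E_i(t')\subseteq E_i(t)$. Thus $t',q,i$ are again as in (3.1). Induction on the $<_i$-distance from $t$ to $q$ gives a directed path from $t$ to $q$. ∎

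A lattice and its dual have the same congruences. Hence the representable posets are exactly the posets $P(T)$.

## 4. Necessity in Theorem A

We construct the two listings of $P(T)$.

Let $F_i$ be the rooted forest on $T$ in which $t$ is a child of $f_i(t)$ whenever $f_i(t)$ exists. Its roots are not inner. Starting at an inner point and iterating $f_i$, we eventually reach a non-inner point, and non-inner points have no outgoing arcs. Therefore the maximal elements of $P(T)$ are exactly the singletons of non-inner points.

A point $t$ is a proper descendant of $q$ in $F_i$ if and only if
$$t<_iq,\quad\text{and}\quad q<_js\ \text{ for all $s$ with }t\le_is<_iq. \tag{4.1}$$
Indeed, (4.1) holds for $q=f_i(t)$ and defines a transitive relation. Conversely, (4.1) implies that $f_i(t)$ exists and $f_i(t)\le_iq$, so induction applies.

Thus the subtree at $q$ is a $<_i$-interval ending at $q$, and all proper descendants of $q$ lie in $E_j(q)$. In particular, the points of
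$$N_j=\{t: E_j(t)=\varnothing\}$$
have no children in $F_i$. The definition of $f_i$ also gives:

**(4.2)** If $t<_it'$ are children of the same point in $F_i$, then $t<_jt'$.

Form a sequence $S_i$ by writing the points of $N_j$ in any order, followed by the other points in the preorder of $F_i$. Here *preorder* means that each point is followed by the subtrees of its children, with children and roots taken in the order $<_i$. Since subtrees are $<_i$-intervals, we have:

**(4.3)** If $s,t\notin N_j$, $s<_it$, and $s$ is not a descendant of $t$ in $F_i$, then $s$ precedes $t$ in $S_i$.

**Lemma 4.1.** *For every arc $t\to r$ of $\Gamma(T)$, either $r$ precedes $t$ in $S_i$, or $r$ immediately follows $t$ and $r\to t$ is also an arc.*

*Proof.* The point $t$ is inner, so $t\notin N_j$. If $r=f_i(t)$ or $r\in N_j$, then $r$ precedes $t$.

Now let $r=f_j(t)\notin N_j$. Then $r<_it$. By (4.3), we may assume that $r$ is a descendant of $t$ in $F_i$. All proper descendants of $t$ lie in $E_j(t)$, so $r$ is the $<_j$-least of them. By (4.1), $r$ is a child of $t$, and by (4.2) it is the first child. Hence $r$ immediately follows $t$. Finally, $f_i(r)=t$ and $r\notin N_j$, so $r$ is inner and $r\to t$ is an arc. ∎

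Cut $S_i$ between consecutive entries $t,r$ whenever $t\to r$ is not an arc. By Lemma 4.1, each resulting piece is strongly connected, and every arc leads to the same piece or an earlier one. So the pieces are the elements of $P(T)$, and their order is a listing $\Lambda_i$ of $P(T)$. These listings have the following property.

**(4.4)** If $t$ is inner and $q$ is a proper ancestor of $t$ in $F_i$, then $[t]\in B_i([q])$.

To see this, let $s$ be an entry of $S_i$ after $q$ and not after $t$. Then $s$ is a proper descendant of $q$, and $s\notin N_j$. Hence $s$ is inner, and so are its ancestors strictly below $q$ in $F_i$. Therefore $[s]\le[q]$, which proves (4.4).

*Proof of (L1).* Every covering pair of $P(T)$ has the form $[t]\prec[f_i(t)]$ for some inner $t$ and some $i$. Apply (4.4).

*Proof of (L2).* The first assertion is (4.4) with $q$ the root above $t$. For the second, a non-inner point lies in $N_j$ for some $j$. Its successor in $S_i$, if there is one, lies in $N_j$ or is a root of $F_i$. That successor is another maximal element, so the beam in $\Lambda_i$ has one element.

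*Proof of (L3).* Suppose that distinct $u,v$ are lit in $\Lambda_i$ by the maximal element $\{m\}$ and by nothing else. Let $t,t'$ be the first points of $u,v$ in $S_i$. The point $f_i(t)$ precedes $t$, so it lies outside $u$, and by (4.4) its component lights $u$. Thus $f_i(t)=m$, and likewise $f_i(t')=m$.

We may assume $t<_it'$. Then $t<_jt'$ by (4.2). By (4.1), $t$ is not a descendant of $t'$ in either forest. By (4.3), $t$ precedes $t'$ in both $S_1$ and $S_2$. So $u$ precedes $v$ in both listings. ∎

## 5. Sufficiency in Theorem A

Let $\Lambda_1,\Lambda_2$ be listings of $P$ satisfying (L1)–(L3). By (L2), each non-maximal $u$ has a parent $\pi_i(u)$ in $\Lambda_i$. We call $u$ an *$i$-child* of $\pi_i(u)$. By (L1), the relations $u<\pi_i(u)$ include all covers, so they generate the order of $P$.

Also by (L2), we can partition the maximal elements into sets $M_1,M_2$ such that the elements of $M_j$ light nothing in $\Lambda_i$.

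**The points.** Let $T$ consist of the elements of $P$, together with a new symbol $u^i$ for each pair $(u,i)$ such that both $u$ and $\pi_i(u)$ are non-maximal. Each $v\in P$ *owns* the point $v$ and all points $u^i$ with $\pi_i(u)=v$. If $|P|=n\ge1$, then $|T|<3n$.

**The orders.** We define words $\omega_i(v)$ recursively, from the bottom of $P$ upwards. Let $u_1,\dots,u_a$ be the $i$-children of $v$ in the order of $\Lambda_i$. Let $w_1,\dots,w_b$ be its $j$-children in the order of $\Lambda_j$. Either list may be empty. Put
$$\omega_i(v)=w_b^j\cdots w_1^j\ \ v\ \ \omega_i(u_1)\,u_1^i\cdots\omega_i(u_a)\,u_a^i\qquad\text{if $v$ is not maximal,}$$
$$\omega_i(v)=\omega_i(u_1)\cdots\omega_i(u_a)\ v\qquad\text{if }v\in M_i.$$

The word $\omega_i(v)$ contains exactly the points owned by the elements of $B_i(v)$, each once. Define $<_i$ by writing first $M_j$ in the order of $\Lambda_j$, and then the words $\omega_i(m)$, $m\in M_i$, in the order of $\Lambda_i$.

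For non-maximal $v$, with the notation above, we have two facts.

**(5.1)** The points owned by $v$ occur in $<_i$ in the order $w_b^j,\dots,w_1^j,v,u_1^i,\dots,u_a^i$, and in $<_j$ in the reverse order.

**(5.2)** If $z$ is non-maximal and follows $v$ in $\Lambda_j$, then in $<_j$ every point owned by $z$ comes after all of $v,u_1^i,\dots,u_a^i$.

Fact (5.1) is immediate from the definition. For (5.2), note that $\omega_j(v)$ begins with $u_a^i\cdots u_1^i\,v$. If $z\in B_j(v)$, the points of $z$ lie in the rest of that word. Otherwise $B_j(z)$ lies after $B_j(v)$, and so $\omega_j(z)$ lies after $\omega_j(v)$.

**The arcs.** Let $m\in M_i$. The points that precede $m$ in $<_j$ lie in $M_i$ and also precede it in $<_i$. So $E_i(m)=\varnothing$, and $m$ has no outgoing arcs.

Now let $t$ be owned by a non-maximal element $v$. We compute $f_i(t)$.

*Case 1: $t$ is not the $<_i$-last point owned by $v$.* Let $t'$ be the next such point. By (5.1), $t'<_jt$. If there are points between $t$ and $t'$ in $<_i$, they form a word $\omega_i(u_k)$, and $t\in\{v,u_1^i,\dots,u_a^i\}$. Their owners are below $v$, so they follow $v$ in $\Lambda_j$. By (5.2), these points are $>_jt$. Hence $f_i(t)=t'$.

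In the remaining cases, $t$ is the last letter of $\omega_i(v)$. It equals $u_a^i$, or $v$ if $a=0$.

*Case 2: $\pi_i(v)$ is not maximal.* The next point in $<_i$ is $v^i$. Applying (5.2) to $\pi_i(v)$, with $z=v$, gives $v^i<_jt$. Hence $f_i(t)=v^i$, which is owned by $\pi_i(v)$.

*Case 3: $\pi_i(v)=m$ is maximal.* Then $m\in M_i$, so $m<_jt$. A point between $t$ and $m$ in $<_i$ is owned by some $z\le v'$, where $v'$ is an $i$-child of $m$ that follows $v$ in $\Lambda_i$. The $i$-children of $m$ are lit in $\Lambda_i$ only by $m$. By (L3), $v'$ follows $v$ in $\Lambda_j$, and hence so does $z$. By (5.2), the point in question is $>_jt$. Hence $f_i(t)=m$.

Thus all points with non-maximal owners are inner. By Case 1 and (5.1), the points with a common owner form a strongly connected set. By Cases 2 and 3, the arcs between different such sets correspond exactly to the relations $v<\pi_i(v)$. Therefore $P(T)\cong P$.

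Lemmas 3.1 and 3.2 now give an SPS lattice representing $P$. It has length $|T|<3n$ and at most $9n^2$ elements. Theorem A is proved. ∎

## 6. First consequences

Known properties follow quickly from Theorem A. Here are three examples.

- *Two covers* [12]. By Lemma 2.1(a), each listing lights an element from at most one of its upper covers. By (L1), there are at most two upper covers.
- *Forbidden marriage* [3]. Let $x,y$ be distinct lower covers of a maximal element $m$. By (L1) and (L2), $m$ is the parent of both in the same listing. By (L3) and Lemma 2.1(b), $x$ and $y$ are not married.
- *Three-pendant three-crown* [7]. Three pairwise married elements have the same middle member in both listings. A common lower cover of the other two follows the middle member in both listings, so it is not married to that member.

For a poset $Q$, form $\widehat Q$ by adding an element $o$ above all of $Q$, and two incomparable elements $m_1,m_2$ above $o$. Czédli and Grätzer [7] used this construction for representable $Q$.

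**Lemma 6.1.** *$\widehat Q$ is representable if and only if $Q$ has a lighting.*

*Proof.* A lighting of a poset restricts to a lighting of each convex subset. This gives necessity.

Conversely, let $\Lambda_1,\Lambda_2$ be a lighting of $Q$. The listings $m_2\,m_1\,o\,\Lambda_1$ and $m_1\,m_2\,o\,\Lambda_2$ satisfy (L1) and (L2). They satisfy (L3) because $o$ is the only element whose parent is maximal. ∎

The intervals of $\operatorname{Dn}P$ have the form $\operatorname{Dn}C$ with $C$ convex in $P$, and $\operatorname{Dn}Q$ is an ideal of $\operatorname{Dn}\widehat Q$. So (L1) alone also has a lattice-theoretic meaning.

**Corollary 6.2.** *A finite distributive lattice $D$ is isomorphic to an interval of the congruence lattice of an SPS lattice if and only if $J(D)$ has a lighting.*

## 7. Encoding satisfiability in bounded width

A poset of large width has exponentially many down-sets. To prove Theorem B for lattices, we therefore use posets of bounded width.

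A *system* $\Phi$ consists of integers $1\le n\le N$ and a sequence of clauses. A *clause* is an ordered triple of *literals* $(i,\eta)$, where $1\le i\le N$ is the *index* and $\eta\in\{+,-\}$. We require all indices in a clause to be smaller than all indices in the next clause.

Identify signs with $\pm1$. The system is *satisfiable* if there are signs $\sigma_1,\dots,\sigma_N$ such that

- $\sigma_{i+n}=\sigma_i$ whenever $i+n\le N$, and
- in each clause, the three values $\eta\sigma_i$ are not all equal.

**Proposition 7.1.** *From $\Phi$ one can construct, in time polynomial in $N$, a poset $Q_\Phi$ that is a union of $13$ chains and has a lighting if and only if $\Phi$ is satisfiable.*

Given two listings, put $\varepsilon(x,y)=+$ if $x$ precedes $y$ in $\Lambda_1$, and $\varepsilon(x,y)=-$ otherwise. The signs will be stored as values of $\varepsilon$ on married pairs. The following lemma copies a sign from one pair to another.

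**Lemma 7.2.** *Suppose a lighting is given. Let $u$ have distinct upper covers $v,x$, and let $u'$ have distinct upper covers $v',x'$, where $x=x'$ is allowed. Assume that $u,u'$ are married and that $v,v'$ are married. Assume also that, in one listing, $\{x,x'\}$ lies entirely before or entirely after $\{v,v'\}$.*

*Then $\varepsilon(u,u')=\varepsilon(v,v')$, and there is a listing in which $x$ lights $u$ and $x'$ lights $u'$.*

*Proof.* By Lemma 2.1(b), in one listing $v$ lights $u$ and $v'$ lights $u'$, while in the other $x$ lights $u$ and $x'$ lights $u'$. In the former, the beams of $v$ and $v'$ are disjoint, so $u,u'$ occur in the same order as $v,v'$. Both pairs are married, so both are reversed in the latter. ∎

### 7.1. The wire

The poset $W$ has the elements $c_1,\dots,c_n$, the elements $s_i,t_i$ for $0\le i\le N$, and the elements $a_i^\pm,b_i^\pm$ for $1\le i\le N$. Its order is generated by the following relations, with matching signs:
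$$s_i\prec a_i^\pm\prec s_{i-1},\qquad t_i\prec b_i^\pm\prec t_{i-1},\qquad b_i^\pm\prec a_i^\pm\qquad(1\le i\le N),$$
$$a_{i+n}^\pm\prec b_i^\pm\quad(1\le i\le N-n),\qquad a_i^\pm\prec c_i\quad(1\le i\le n),$$
$$t_0\prec c_n\prec\cdots\prec c_1 .$$

For an $n$-periodic sequence of signs $\sigma$, consider the words
$$X=c_1\cdots c_n\,t_0\,s_0\prod_{i=1}^N\bigl(a_i^{\sigma_i}\,b_i^{\sigma_i}\,a_i^{-\sigma_i}\,b_i^{-\sigma_i}\,t_i\,s_i\bigr),$$
$$Y=s_0\prod_{i=1}^n\bigl(c_i\,a_i^{-\sigma_i}\,a_i^{\sigma_i}\,s_i\bigr)\ t_0\prod_{i=1}^N\bigl(b_i^{-\sigma_i}\,a_{i+n}^{-\sigma_i}\,b_i^{\sigma_i}\,a_{i+n}^{\sigma_i}\,s_{i+n}\,t_i\bigr).$$
Products denote concatenation, and symbols with subscripts greater than $N$ are omitted.

Both words respect all generating relations. So $W$ is a poset and $X,Y$ are listings of it. Each element has at most two generating upper neighbours. When it has two, they occur in opposite orders in $X$ and $Y$, so they are incomparable. Hence the generating relations are exactly the covers.

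The pair $(X,Y)$ is a lighting. The covers lit in each word include the following, which together are all covers of $W$.

- In $X$: the covers $t_0\prec c_n\prec\cdots\prec c_1$, and $a_i^\pm\prec s_{i-1}$, $\ b_i^\pm\prec a_i^\pm$, $\ t_i\prec b_i^{-\sigma_i}$, $\ s_i\prec a_i^{-\sigma_i}$.
- In $Y$: the covers $a_i^\pm\prec c_i$, $\ b_i^\pm\prec t_{i-1}$, $\ a_{i+n}^\pm\prec b_i^\pm$, $\ t_i\prec b_i^{\sigma_i}$, $\ s_i\prec a_i^{\sigma_i}$.

The poset $W$ is the union of the four chains $\{s_i,a_i^+\}_i$, $\{a_i^-\}_i$, $\{c_i,t_i,b_i^+\}_i$ and $\{b_i^-\}_i$.

**Lemma 7.3.** *Let $W$ be an up-set of a poset with a lighting. For each $i$, there is a listing in which $s_{i-1}$ lights both $a_i^+$ and $a_i^-$. Moreover, the sequence $\varepsilon(a_i^+,a_i^-)$ is $n$-periodic.*

*Proof.* For $i\le n$, the elements $a_i^\pm$ have the same two upper covers, $s_{i-1}$ and $c_i$. So the first assertion follows from Lemma 2.1(b).

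Suppose the first assertion holds for $i$. Since $t_{i-1}$ precedes $s_{i-1}$ in $X$, we have $t_{i-1}\not\le s_{i-1}$. Thus $t_{i-1}$ lies outside a beam that contains both $a_i^\pm$. Lemma 7.2, with $x=x'=t_{i-1}$, gives
$$\varepsilon(b_i^+,b_i^-)=\varepsilon(a_i^+,a_i^-).$$
It also gives a listing in which $t_{i-1}$ lights both $b_i^\pm$.

Let $i+n\le N$. Since $s_{i+n-1}$ precedes $t_{i-1}$ in $Y$, we have $s_{i+n-1}\not\le t_{i-1}$. Lemma 7.2, now with $x=x'=s_{i+n-1}$, gives
$$\varepsilon(a_{i+n}^+,a_{i+n}^-)=\varepsilon(b_i^+,b_i^-)$$
and the first assertion for $i+n$. Induction completes the proof. ∎

### 7.2. The clause gadgets

Put $g_1=c_1$, and process the clauses in order. Let the $k$-th clause have literals $(i_\ell,\eta_\ell)$ for $\ell=1,2,3$, with $\ell$ read modulo $3$. Add the following new elements one at a time, each as a minimal element with the indicated upper covers. We suppress $k$ in their names.

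| New element | Upper covers |
|---|---|
| $h,\ h'$ | $g_k$ |
| $p_1,\ p_2,\ p_3$ | $h$ and $h'$ |
| $d_\ell$ | $p_\ell$ and $p_{\ell+1}$ |
| $u_\ell^+$ | $a_{i_\ell}^{\eta_\ell}$ and $p_\ell$ |
| $u_\ell^-$ | $a_{i_\ell}^{-\eta_\ell}$ and $p_{\ell+1}$ |
| $e_\ell$ | $u_\ell^+$ and $u_\ell^-$ |

Next write $(y_1,\dots,y_6)=(d_1,d_2,d_3,e_1,e_2,e_3)$ and $z_1=y_1$. For $r=2,\dots,6$, add three more minimal elements:

- $z'_{r-1}$, with the single upper cover $z_{r-1}$;
- $y'_r$, with the single upper cover $y_r$;
- $z_r$, with upper covers $z'_{r-1}$ and $y'_r$.

Put $g_{k+1}=z_6$. After the last clause, the resulting poset is $Q_\Phi$. It contains $W$ as an up-set.

For this definition to be valid, the two prescribed upper covers of each element must be incomparable. This is clear except for $u_\ell^\pm$, where it follows from the next statement.

**(7.1)** If $i$ is an index in clause $k$, then each of $s_{i-1},a_i^+,a_i^-$ is incomparable with each of $h,h',p_1,p_2,p_3$ in gadget $k$.

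Indeed, no element of $W$ lies below a new element. An element of $W$ above one of these five elements is $\ge g_k$. So it is $\ge c_1$, or $\ge a_r^\pm$ for some $r<i$ and some sign. In either case it precedes $s_{i-1}$ in $X$, which proves (7.1).

Each gadget is the union of nine chains:
$$h>p_1>z_1>z_1'>z_2>\dots>z_6,\qquad h'>p_2>d_2>y_2',\qquad p_3>d_3>y_3',$$
the three chains $u_\ell^+>e_\ell>y'_{3+\ell}$, and the three singletons $\{u_\ell^-\}$.

All elements of gadget $k$ are $<g_k$ and $\ge g_{k+1}$. So the gadgets together form a union of nine chains, and $Q_\Phi$ is a union of $13$ chains.

### 7.3. A lighting gives a solution

Given a lighting of $Q_\Phi$, put $\sigma_i=\varepsilon(a_i^+,a_i^-)$. By Lemma 7.3, $\sigma$ is $n$-periodic.

Fix a clause and one of its literals $(i,\eta)=(i_\ell,\eta_\ell)$. Take a listing in which $s_{i-1}$ lights both $a_i^\pm$. In this listing, the later of $h,h'$ lights $p_1,p_2,p_3$. Its beam is disjoint from that of $s_{i-1}$ by (7.1). So $\{p_\ell,p_{\ell+1}\}$ lies entirely before or entirely after $\{a_i^+,a_i^-\}$.

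The pairs $\{a_i^+,a_i^-\}$, $\{u_\ell^+,u_\ell^-\}$ and $\{p_\ell,p_{\ell+1}\}$ are all married. Two applications of Lemma 7.2 give
$$\eta\sigma_i=\varepsilon(a_i^\eta,a_i^{-\eta})=\varepsilon(u_\ell^+,u_\ell^-)=\varepsilon(p_\ell,p_{\ell+1}).$$
A linear order has no cycle, so $\varepsilon(p_1,p_2)$, $\varepsilon(p_2,p_3)$, $\varepsilon(p_3,p_1)$ are not all equal. Thus $\sigma$ satisfies $\Phi$.

### 7.4. A solution gives a lighting

Let $\sigma$ satisfy $\Phi$. Start with $(\Lambda_1,\Lambda_2)=(X,Y)$, for which $\varepsilon(a_i^+,a_i^-)=\sigma_i$.

We insert new elements only at the end of a listing, or directly after an element above them. Such an insertion preserves every instance of "$v$ lights $u$". Indeed, if it takes place between $v$ and $u$, then the preceding entry is $\le v$, and so are the inserted elements.

Consequently, each of the following rules extends a lighting to a new minimal element $z$.

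- **(R1)** If $z$ has one upper cover, insert $z$ directly after it in $\Lambda_1$, and at the end of $\Lambda_2$.
- **(R2)** If $z$ has two upper covers that occur in opposite orders in the two listings, insert $z$ in each listing directly after the later of them.

We add the gadgets in order, maintaining the following invariant: in $\Lambda_1$, the element $g_k$ precedes $s_{i-1}$ for every index $i$ in clause $k$. This holds for $g_1=c_1$.

The three values $\eta_\ell\sigma_{i_\ell}$ of clause $k$ are not all equal. So there is an ordering $p_\alpha\,p_\beta\,p_\gamma$ of $p_1,p_2,p_3$ in which $p_\ell$ precedes $p_{\ell+1}$ exactly when $\eta_\ell\sigma_{i_\ell}=+$. Proceed as follows.

1. Insert $h\,h'\,p_\alpha\,p_\beta\,p_\gamma$ directly after $g_k$ in $\Lambda_1$. Append $h'\,h\,p_\gamma\,p_\beta\,p_\alpha$ to $\Lambda_2$. All new covers are lit.

2. Add the elements $d_\ell$ by (R2).

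3. The elements $p_1,p_2,p_3$ precede all $a_{i_\ell}^\pm$ in $\Lambda_1$, by the invariant, and follow them in $\Lambda_2$. Add the elements $u_\ell^\pm$ by (R2).

4. In $\Lambda_1$, the pair $u_\ell^+,u_\ell^-$ is ordered like $a_{i_\ell}^{\eta_\ell},a_{i_\ell}^{-\eta_\ell}$. In $\Lambda_2$, it is ordered like $p_\ell,p_{\ell+1}$. These orders are opposite by the choice of $\alpha,\beta,\gamma$. Add the elements $e_\ell$ by (R2).

5. For $r=2,\dots,6$, add $z'_{r-1}$ and $y'_r$ by (R1), starting with the one whose upper cover is later in $\Lambda_1$. They then occur in opposite orders. Add $z_r$ by (R2).

In $\Lambda_1$, every new element was placed directly after $g_k$, after some $a_{i_\ell}^\pm$, or after another element of the gadget. Hence all of them precede $s_i$, where $i$ is the largest index in clause $k$. This gives the invariant for $g_{k+1}$ and completes the proof of Proposition 7.1. ∎

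## 8. Proofs of Theorems B and C

Put $P_\Phi=\widehat{Q_\Phi}$. This poset is still a union of $13$ chains. By Lemma 6.1 and Proposition 7.1,
$$P_\Phi\text{ is representable}\iff\Phi\text{ is satisfiable}. \tag{8.1}$$

**Proof of Theorem B.** The poset $J(D)$ can be computed from $D$ in polynomial time, and (L1)–(L3) can be checked in polynomial time. By Theorem A, both problems are in NP.

For hardness we use Not-All-Equal 3-Satisfiability, which is NP-complete [17]. It asks whether Boolean variables can be assigned values so that each of several given triples of literals contains both a true and a false literal.

Take an instance with variables $x_1,\dots,x_n$ and $m\ge1$ clauses, and put $N=nm$. In the $k$-th clause, replace $x_r$ by $((k-1)n+r,+)$ and $\neg x_r$ by $((k-1)n+r,-)$. The resulting system $\Phi$ is satisfiable exactly when the instance is. By (8.1), the problem for posets of width at most $13$ is NP-hard.

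A down-set of $P_\Phi$ is determined by the sizes of its intersections with the $13$ chains. Hence $|\operatorname{Dn}P_\Phi|\le(|P_\Phi|+1)^{13}$, and the order relation and operation tables of $\operatorname{Dn}P_\Phi$ can be computed in polynomial time. So the problem for lattices is NP-hard too. ∎

**Proof of Theorem C.** For $N\ge4$, let $\Phi_N$ be the system with $n=1$ and the single clause
$$(1,-),\quad(3,-),\quad(N,(-1)^N).$$
Write $P_N=P_{\Phi_N}$. A $1$-periodic sequence is constant. So by (8.1), $\operatorname{Dn}P_N$ is representable exactly when $N$ is even.

We show that $P_N$ is first-order interpretable in the chain $(\{1,\dots,N\},<)$ by formulas that do not depend on $N$.

For each odd $i$, interchange the names $a_i^+$ and $a_i^-$, and also the names $b_i^+$ and $b_i^-$. The covers $a_{i+1}^\pm\prec b_i^\pm$ become $a_{i+1}^\pm\prec b_i^\mp$. The elements $u_\ell^\pm$ are now attached to the wire by $u_\ell^\pm\prec a_{i_\ell}^\pm$, where $(i_1,i_2,i_3)=(1,3,N)$. All other covers keep their form. This description makes no reference to parity.

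The poset $P_N$ has six elements $a_i^\pm,b_i^\pm,s_i,t_i$ for each index $i\in\{1,\dots,N\}$, and a fixed number of further elements. Let $x$ have index $i$ and $y$ have index $i'$.

- If $i'<i$, then $y\not\le x$, because going up a cover in $W$ never increases the index.
- If $i'\ge i+2$, then $y<x$. Indeed, $x\ge s_i$ or $x\ge t_i$. Both $s_i$ and $t_i$ lie above both $a_{i+2}^\pm$, and $y\le a_{i+2}^+$ or $y\le a_{i+2}^-$.
- If $i'\in\{i,i+1\}$, then whether $y\le x$ depends only on $i'-i$ and on the letters and signs of $x$ and $y$.

The further elements are attached by a fixed finite list of covers to one another and to elements of index $1$, $3$ or $N$. Their order relations are therefore definable as well. This gives the interpretation.

Every down-set of $P_N$ is generated by at most $13$ elements. Inclusion of down-sets is first-order expressible in terms of their generators, and the lattice operations are definable from inclusion. So a quantifier over $\operatorname{Dn}P_N$ can be replaced by $13$ quantifiers over $P_N$, with the empty down-set treated as a separate case.

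It follows that every first-order lattice sentence $\varphi$ translates into a sentence $\varphi'$ about linear orders such that, for all $N\ge4$,
$$\operatorname{Dn}P_N\models\varphi\iff(\{1,\dots,N\},<)\models\varphi'.$$
If $\varphi$ defined representability, then $\varphi'$ would hold for exactly the even $N\ge4$. This is impossible, because any two finite linear orders with more than $2^k$ elements satisfy the same sentences of quantifier rank $k$ [16, Theorem 3.6]. ∎

## References

1. G. Czédli, A note on congruence lattices of slim semimodular lattices, *Algebra Universalis* 72 (2014), 225–230.
2. G. Czédli, Patch extensions and trajectory colorings of slim rectangular lattices, *Algebra Universalis* 72 (2014), 125–154.
3. G. Czédli, Lamps in slim rectangular planar semimodular lattices, *Acta Sci. Math. (Szeged)* 87 (2021); arXiv:2101.02929.
4. G. Czédli, Cyclic congruences of slim semimodular lattices and non-finite axiomatizability of some finite structures, arXiv:2102.00526.
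5. G. Czédli, Infinitely many new properties of the congruence lattices of slim semimodular lattices, *Acta Sci. Math. (Szeged)* (2023); see also arXiv:2206.14769.
6. G. Czédli, Reducing the lengths of slim planar semimodular lattices without changing their congruence lattices, *Math. Bohem.* 149 (2024), 503–532.
7. G. Czédli and G. Grätzer, A new property of congruence lattices of slim, planar, semimodular lattices, arXiv:2103.04458.
8. G. Czédli and E. T. Schmidt, The Jordan–Hölder theorem with uniqueness for groups and semimodular lattices, *Algebra Universalis* 66 (2011), 69–79.
9. G. Czédli and E. T. Schmidt, Composition series in groups and the structure of slim semimodular lattices, arXiv:1208.4749.
10. P. H. Edelman and R. E. Jamison, The theory of convex geometries, *Geom. Dedicata* 19 (1985), 247–270.
11. R. Freese, J. Ježek and J. B. Nation, *Free Lattices*, American Mathematical Society, 1995.
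12. G. Grätzer, Congruences of fork extensions of slim, planar, semimodular lattices, *Algebra Universalis* 76 (2016), 139–154.
13. G. Grätzer, Notes on planar semimodular lattices. VIII. Congruence lattices of SPS lattices, *Algebra Universalis* 81 (2020), Paper 15.
14. G. Grätzer and E. Knapp, Notes on planar semimodular lattices. I. Construction, *Acta Sci. Math. (Szeged)* 73 (2007), 445–462.
15. G. Grätzer, H. Lakser and E. T. Schmidt, Congruence lattices of finite semimodular lattices, *Canad. Math. Bull.* 41 (1998), 290–297.
16. L. Libkin, *Elements of Finite Model Theory*, Springer, 2004.
17. T. J. Schaefer, The complexity of satisfiability problems, *Proc. 10th ACM Symposium on Theory of Computing* (1978), 216–226.
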